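# On uncompletable words of finite codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that every incomplete finite code whose words have length at most $k$ has an uncompletable word of length less than $2k^2$. This is the bound conjectured by Restivo in 1981, which is known to fail for finite sets that are not codes. The word is built by repeatedly appending a block that destroys a factorisation. The main work lies in showing that consecutive blocks can be placed much closer together than the length of a codeword.

A finite set $C$ of non-empty words over a finite alphabet $A$ is a *code* if every word in $C^*$ has only one factorisation over $C$. A word is *uncompletable* if it is not a factor of an element of $C^*$, and $C$ is *incomplete* if such a word exists. The aim of this paper is to prove the following result.

**Theorem.** *An incomplete finite code with maximal word length $k$ has an uncompletable word of length less than $2k^2$.*

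In the language of symbolic dynamics, a renewal system generated by such a code has a forbidden word of length less than $2k^2$.

Section 1 recalls the history of the problem and introduces the deficiency of a word. Section 2 shows how the deficiency can be increased by averaging. Sections 3 and 4 develop the linear algebra that controls codewords reaching from one block to the next. The block is chosen in Section 5, and the proof is completed in Section 6.

## 1 Background

### 1.1 Restivo's conjecture

Restivo [10] conjectured that every incomplete finite set has an uncompletable word of length at most $2k^2$. He also proposed a special form for this word, but only the length is considered here. For general sets, the bound was disproved in [4] and [5], and Mika and Szykuła [8] showed that exponential length can be necessary.

The question remained open for codes. Néraud and Selmi [9] treated codes with finite deciphering delay. Kiefer and Mascle [6] gave a bound that is polynomial in the sum of the lengths of the codewords. Recently, Chandelkar and Chadha [2] obtained a bound that is quadratic in $k$.

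Three established ideas are used below. Counting factorisations modulo the order of a letter underlies the connection between codes and factorisations of cyclic groups [11]. Averaging over the powers of a letter is a standard tool for synchronizing automata [1]. The division in Lemma 3.2 is a truncated form of Cohn's weak algorithm [3], which Reutenauer [12] applied to complete codes. No result from these works is needed in the proofs.

### 1.2 Counting factorisations

Let $C$ be an incomplete finite code. The theorem is trivial for $k=1$, so let $k\ge2$, and fix $a\in A$. If no power of $a$ lies in $C$, then $a^{2k-1}$ is uncompletable. Assume therefore that $a^m\in C$. The number $m$ is unique. Put
$$B=A\setminus\{a\},\qquad \lambda=k-m,\qquad h=\lfloor m/2\rfloor,\qquad \varepsilon=m-2h .$$
The *weight* of a word is its number of letters from $B$. A *core* is a non-empty word that begins and ends in $B$.

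A factorisation of a finite or infinite word is identified with its set of cuts. Let $N(v)$, $\varphi(v)$ and $\psi(v)$ be the numbers of factorisations of $a^\infty va^\infty$, $va^\infty$ and $a^\infty v$, respectively.

In a factorisation of $a^\infty va^\infty$, the distances from $v$ to the cuts on its left are all congruent modulo $m$. Let $F_v(i)$ count the factorisations for which this class is $i\in\mathbb Z/m\mathbb Z$. Define $H_v(j)$ in the same way using the cuts on the right, and put
$$\bar N(w,t,v)=\sum_{j\in \mathbb Z/m\mathbb Z}H_w(j)F_v(t-j).$$
Any $k$ consecutive positions contain a cut, so
$$N(wa^tv)=\bar N(w,t,v)\ \text{ for } t\ge 2k,\qquad \sum_{t\in\mathbb Z/m\mathbb Z}\bar N(w,t,v)=N(w)N(v).\tag{1}$$
For the same reason, $a^{k-1}wa^{k-1}$ is uncompletable whenever $N(w)=0$.

Let $\mu\ge0$ be minimal such that no codeword other than $a^m$ begins with $a^{m+\mu}$. Define $\nu$ analogously using suffixes. Then $\mu,\nu\le\lambda$. If $v$ begins in $B$ and $w$ ends in $B$, then
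$$\varphi(a^nv)=F_v(n)\ \text{ for } n\ge\mu,\qquad \psi(wa^n)=H_w(n)\ \text{ for } n\ge\nu.\tag{2}$$
For $n\ge k$, these identities hold for all words $v$ and $w$.

**Lemma 1.1.** *$N(v)\le m$ for every word $v$.*

*Proof.* Consider the $m^{n+1}$ words $a^{t_0}va^{t_1}\cdots va^{t_n}$ with $2k\le t_i<2k+m$. Each sequence of $n$ factorisations of $a^\infty va^\infty$ can be glued to a factorisation for exactly one choice of $(t_0,\dots,t_n)$, and the sequence can be recovered from the result. Since $C$ is a code, $N(v)^n\le m^{n+1}$ for all $n$. ∎

**Definition 1.2.** The *deficiency* of $v$ is $\delta(v)=m-N(v)$. A word is *full* if its deficiency is $0$ and *deficient* otherwise. It is *clean* if all its factors are full.

Adding copies of $a$ at either end does not change the deficiency. If $w$ and $v$ are full, then (1) and Lemma 1.1 give $\bar N(w,t,v)=m$ for all $t$. In particular, $wa^tv$ is then full for $t\ge2k$.

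Uncompletable words are deficient. Let $d\ge1$ be the least weight of a deficient word.

## 2 Increasing the deficiency

The goal is to reach deficiency $m$ by appending one block at a time.

**Definition 2.1.** Let $Z$ be a word ending with $z$. An integer $u\ge0$ is *admissible for $Z$ after $z$* if $N(wa^uZ)\le\bar N(w,u,Z)$ for every word $w$ ending with $z$. When $Z=z$, it is simply said to be *admissible for $z$*.

Let $u_0,\alpha,\beta\ge0$ be integers with $\alpha+\beta\le m$. The *schedule* $(u_0,\alpha,\beta)$ is obtained from $u_0,\dots,u_0+m-1$ by adding $m$ to the numbers in $[u_0+\alpha,u_0+\alpha+\beta)$. In increasing order, its elements are
$$u_r=u_0+r+\beta\,\mathbf 1_{r\ge\alpha}+\alpha\,\mathbf 1_{r\ge m-\beta},\qquad 0\le r<m.\tag{3}$$

**Lemma 2.2.** *Let $\delta(Z)\ge D\ge1$, and let all elements of a schedule be admissible for $Z$ after $z$. Let $w$ end with $z$ and have deficiency $j$, where $Dj<m$. Then there is an $r$ such that either $\delta(wa^{u_r}Z)\ge j+D+1$, or $\delta(wa^{u_r}Z)\ge j+D$ and $r\le Dj$.*

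*Proof.* By (1), the $m$ numbers $\delta(wa^{u_r}Z)-j$ have sum at least $D(m-j)$. If the statement failed, their sum would be at most $Dm-(Dj+1)$. ∎

**Proposition 2.3.** *Let $z$ be deficient with $|z|\le l$, and let all elements of the schedule $(u_0,\alpha,\beta)$ be admissible for $z$. Assume that $u_0+l\ge m-1$, and put*
$$E=m+\alpha+\beta-1-u_0-l,\qquad X=\sum_{j=1}^{\alpha-1}\max(0,E/2-j).$$
*Then there is an uncompletable word of length at most*
$$m(u_0+l+\beta)+\tfrac12m(m-1)-u_0+2k-2+X.\tag{4}$$

*Proof.* Put $c_j=l+u_j$, and give the increase in deficiency from $j$ to $j+1$ the price $\max(c_j,c_{m-1}/2)$. These prices are non-decreasing. Start with $z$, which has length at most $c_0-u_0$, and apply Lemma 2.2 with $D=1$ until the deficiency is $m$. The length added in each step is at most the total price of the increase obtained.

Now $c_{m-1}/2\le c_0+E/2$ and $E\le\alpha+\beta$. Furthermore, $c_j=c_0+j$ for $j<\alpha$, while $c_j\ge c_0+\alpha+\beta$ for $j\ge\alpha$. The final word therefore has length at most $\sum_jc_j-u_0+X$. Add $a^{k-1}$ at both ends. ∎

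Put
$$K=m+h+4\lambda-1 .$$
Substitution shows that if $u_0+l+\beta\le K$ and $u_0\ge h+\lambda-1$, then (4) is at most $2k^2-(2\lambda^2-\lambda+1)-\varepsilon h+X$, and hence at most
$$2k^2-1-\varepsilon h+X.\tag{5}$$

## 3 Linear relations

For a non-commutative polynomial $R=\sum_sR(s)s$ over $A$ with complex coefficients, define
$$R[v]=\sum_s R(s)\varphi(v_s),$$
where $s$ runs through the prefixes of $va^\infty$ and $va^\infty=sv_sa^\infty$. A finite set of words is identified with its sum, so $(1-C)[v]=0$ for all $v$. The *pure part* of $R$ consists of its terms in $a^*$.

### 3.1 A short relation

The span $W$ of the functions $F_v$ with $v$ full is translation invariant and contains the constants. It is therefore spanned by the trivial character of $\mathbb Z/m\mathbb Z$ and some number $f$ of other characters. Define $f'$ similarly using the functions $H_w$.

The convolution $H_w*F_v$ is constant when $w$ and $v$ are full. Hence, the two sets of non-trivial characters are disjoint, and $f+f'\le m-1$. Reversing all codewords interchanges $f$ and $f'$, so it will be assumed that
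$$f\le m-h-1 .$$
By the Vandermonde determinant, the values of a function in $W$ at $f+1$ consecutive residues can be chosen freely.

**Lemma 3.1.** *There is a polynomial $S$ such that $S[v]$ is the same for all full words $v$. It has constant term $1$ and degree at most $f+\lambda$, and its pure part has degree at most $f$.*

*Proof.* A function $F\in W$ with sum zero is determined by its values at $m-f,\dots,m-1$. Hence, there is a function $\theta$ on $\mathbb Z/m\mathbb Z$, supported on these residues and $0$, such that $\theta(0)=1$ and $\sum_i\theta(i)F(i)=0$ for all such $F$. This applies to $F_v-1$ when $v$ is full.

Classify factorisations by their last cut at or before the beginning of $v$. This gives $\sum_i\theta(i)F_v(i)=S[v]$ for
$$S=1+\sum\theta(i)s,$$
where the sum is over all $i\ge1$ and non-empty $s$ with $a^is\in C$. Only terms with $i\ge m-f$ occur, so the degree bounds follow. ∎

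### 3.2 Locality

A polynomial $R$ is said to *vanish at* $y$ if $R[ya^nv]=0$ for every full $v$ and all sufficiently large $n$. In particular, $R[y]=0$ in this case. A *$j$-relation* is a polynomial that vanishes at all words of weight less than $j$.

**Lemma 3.2.** *Let $1\le j\le d$. A $j$-relation with constant term $0$ and degree at most $r$ vanishes at every core of weight $j$ and length greater than $r+\lambda$.*

*Proof.* By Lemma 3.1, $T=(1-A)S$ is a $d$-relation of degree at most $f+\lambda+1$. Its pure part is non-zero and has degree at most $f+1$. On the other hand, a $1$-relation $R$ satisfies $\sum_iR(a^i)F(n-i)=0$ for all $F\in W$. Its pure part is therefore zero or of degree at least $f+1$.

For $1\le j\le d$, choose a $j$-relation $T_j$ of least degree $e_j$ among those with non-zero pure part. Then
$$f+1\le e_1\le\dots\le e_d\le f+\lambda+1.$$
If a $j$-relation has the form $aR_a+\sum_{b\in B}bR_b$, then $R_a$ is a $j$-relation and each $R_b$ is a $(j-1)$-relation. By minimality, $T_j$ has non-zero constant term, and this can be taken to be $1$.

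Subtracting a multiple of $T_j$ and using induction on the degree shows that every $j$-relation $R$ of degree at most $r$ can be written
$$R=Y(a)T_j+R',\qquad \deg Y\le r-e_j,\tag{6}$$
where $R'$ is a $j$-relation of degree at most $r$ with zero pure part. Applying this to $T$ shows that every $T_j$ has the same pure part as $T$.

The following claim will be proved for $0\le j<d$: *a $j$-relation of degree at most $r$ vanishes at every word $y$ of weight $j$ that does not end in $a$ and satisfies $|y|>r+e_{j+1}-e_1$.*

There is nothing to prove for $j=0$. Let $j\ge1$, and let $y$ have weight $j$ and end in $B$. A $j$-relation with zero pure part is a sum of terms $a^nbR_{n,b}$, where each $R_{n,b}$ is a $(j-1)$-relation. If its degree is at most $r$, then by induction it vanishes at $y$ when $|y|>r+e_j-e_1$.

This applies to $R'$ in (6) and to $T_j-T_{j+1}$. Since $T_{j+1}$ vanishes at $y$, it follows that $T_j$ vanishes at $y$ when $|y|>e_{j+1}+e_j-e_1$. Thus $Y(a)T_j$ vanishes at $y$ when $|y|>r+e_{j+1}-e_1$, which proves the claim.

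To obtain the lemma, write the core as $by$ and apply the claim to $R_b$. ∎

**Corollary 3.3.** *Every deficient core $z$ of weight $d$ has length at most $k+\lambda$.*

*Proof.* Taking $\theta=1$ in the definition of $S$ gives a polynomial $S_1$ of degree less than $k$ with $S_1[v]=N(v)$. Then $R=(1-A)S_1-(1-C)$ is a $d$-relation with constant term $0$ and degree at most $k$, and $R[z]=-\delta(z)\ne0$. ∎

## 4 Short runs

This section describes how (1) fails when the run $a^t$ is short. In the following, $t^\circ$ denotes a sufficiently large integer congruent to $t$ modulo $m$.

For a word $q$ ending in $B$ and $t\ge0$, define
$$R_{q,t}=\sum_{qa^ts\in C}s\;-\sum_{\substack{qa^j,\ a^is\in C\\ i+j\equiv t \ (\mathrm{mod}\ m),\ \ i+j>t}}s,$$
where only words $s$ beginning in $B$ are used. In the second sum, $t\le i+j-m$. Hence, every word $s$ occurring in $R_{q,t}$ satisfies
$$|q|+t+|s|\le k+\lambda,\qquad |q|+t<k+\mu,\qquad t+|s|<k+\nu.\tag{7}$$
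Furthermore,
$$R_{q,t}\text{ has no positive coefficient if }|q|+t\ge k.\tag{8}$$

Let $w$ end in $B$ and let $v$ begin in $B$. For a non-empty suffix $q$ of $a^\infty w$, write $a^\infty w=a^\infty(w/q)q$.

In a factorisation of $a^\infty wa^tva^\infty$, the last letter of $w$ and the first letter of $v$ are covered in one of two ways. Either they lie in a single codeword $qa^ts$, or they lie in codewords $qa^j$ and $a^is$ with $i+j\equiv t$ and $i+j\le t$. The number $\bar N$ counts the second kind without the restriction $i+j\le t$. Therefore,
$$N(wa^tv)-\bar N(w,t,v)=\sum_q\psi(w/q)\,R_{q,t}[v].\tag{9}$$
The same classification gives
$$\varphi(wa^tv)-\varphi(wa^{t^\circ}v)=\sum_{w=cq,\ c\in C^*}R_{q,t}[v],\tag{10}$$
$$\psi(wa^tv)-\psi(wa^{t^\circ}v)=\sum_q\psi(w/q)\sum_{v=sc,\ c\in C^*}R_{q,t}(s).\tag{11}$$
By (8) and (9), every $u\ge k-1$ is admissible for every core. To handle shorter runs, put
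$$\rho=f+\lambda+\mu-1,\qquad \tau=\min(k-1,\ k+\nu-f-2),$$
and note that
$$\rho+\tau\le m+2\lambda+\mu+\nu-3.\tag{12}$$

**Lemma 4.1.** *Let $y$ be a core, let $q$ end in $B$, let $t\ge\max(\rho,0)$, and assume that $qa^ty$ is clean. Then $R_{q,t}$ vanishes at $y$. If also $t\ge\tau$, then no word $ya^r$ occurs in $R_{q,t}$.*

*Proof.* Let $V=ya^nv$ with $v$ full and $n\ge2k$. Note that $t\ge\mu$. For each suffix $x$ of $qa^{t-\mu}$, put
$$\eta(x)=\varphi(xa^\mu V)-\varphi(xa^{\mu^\circ}V).$$
By (2), $\eta(x)=0$ if $x\in a^*$. Otherwise, $|x|\ge f+\lambda$ and both words in the difference are full. Lemma 3.1 then expresses $\eta(x)$ as a linear combination of values of $\eta$ at shorter suffixes. Hence, $\eta=0$. Now (10) and induction on $|q|$ give $R_{q,t}[V]=0$.

For the second statement, use induction on the weight of $y$. The terms arising from shorter core prefixes of $y$ are then absent, so the first statement gives
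$$\sum_rR_{q,t}(ya^r)F(n-r)=0\qquad\text{for all }F\in W.$$
If $t\ge k+\nu-f-2$, then only $r\le f$ occurs by (7), so all these coefficients are zero. If $t\ge k-1$, the same follows from (8) by taking $F=1$. ∎

**Lemma 4.2.** *Let $z=pa^ty$, where $p$ and $y$ are cores, $t\ge\max(\rho,0)$, and all proper factors of $z$ are full. Put $z^\circ=pa^{t^\circ}y$. If $w$ ends in $B$, $u\ge0$ and $t+u\ge k-2+\mu+\nu$, then*
$$N(wa^uz)-\bar N(w,u,z)=\sum_q\psi(w/q)\,R_{q,u}[z^\circ].\tag{13}$$

*Proof.* By (9),
$$N(wa^uz)-N(wa^uz^\circ)=\sum_q\psi(wa^up/q)\,R_{q,t}[y].\tag{14}$$
Proper suffixes $q$ of $p$ contribute nothing by Lemma 4.1. By (7), the remaining non-zero terms have $q=a^ip$ with $i\le u-\nu$. By (2), the sum is therefore $\sum_iH_w(u-i)R_{a^ip,t}[y]$, which is unchanged when $u$ is replaced by $u^\circ$. Subtract (14) for $u^\circ$ from (14) for $u$, and apply (9) to $z^\circ$. ∎

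## 5 Defects

Suppose that some deficient core has length at most $h+3\lambda$. The theorem then follows from (5), with $l=h+3\lambda$ and the schedule $(k-1,0,0)$.

Assume from now on that all words of length at most $h+3\lambda$ are full. Corollary 3.3 gives $\lambda<m-h$, and hence $m\ge2$. Define numbers $\sigma$ and $L$, and a set $\mathcal P$ of pairs of cores $(p,y)$, as follows.

| Case | Condition | $\sigma$ | $L$ | $(p,y)\in\mathcal P$ when |
|---|---|---|---|---|
| I | $\mu+\nu>\lambda$ | $h+2\lambda-1$ | $k+\lambda$ | their total length is at most $\lambda+1$ |
| II | $\mu+\nu\le\lambda$, $\tau<h+2\lambda$ | $h+2\lambda-1$ | $k+\lambda$ | both have weight less than $d$ |
| III | $\mu+\nu\le\lambda$, $\tau\ge h+2\lambda$ | $h+\lambda-1$ | $k+2\lambda$ | both have weight less than $d$ |

The cores occurring in $\mathcal P$ are clean. The set $\mathcal P$ is closed under interchanging the two cores and under replacing them by core factors. Put $g=\sigma-\rho$. In all three cases,
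$$\sigma+L=K,\qquad \sigma\ge h+\lambda-1\ge\lambda,\qquad 2\sigma+\varepsilon\ge k-2+\mu+\nu,\qquad g\ge1-\varepsilon.\tag{15}$$
The last inequality follows from $f\le m-h-1$ in Cases I and II, and from (12) in Case III.

**Definition 5.1.** A *defect* is a deficient word $pa^ty$, given with this decomposition, where $(p,y)\in\mathcal P$ and $t\ge\sigma$.

**Proposition 5.2.** *The theorem holds if there is no defect.*

*Proof.* A defect always exists in Case I. Indeed, $\mu,\nu\ge1$ in that case, so there are codewords $qa^{m+\nu-1}$ and $a^{m+\mu-1}s$, where $q$ ends in $B$ and $s$ begins in $B$. Let $p$ and $y$ be obtained from $q$ and $s$ by deleting the outer copies of $a$. Then $|p|+|y|\le\lambda+1$. For $t=m+\mu+\nu-2\ge k-1\ge\sigma$, equations (8) and (9) give $N(pa^ty)<m$.

In Cases II and III, let $z$ be a deficient core of weight $d$. Put $u_0=K-|z|$, so that $u_0\ge\sigma$ by Corollary 3.3. Let $u\ge u_0$, let $w$ end with $z$, and let $q$ be a suffix of $a^\infty w$ with $|q|+u<k$.

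Since $K\ge k+2\lambda$, the word $q$ is a proper suffix of $z$. There is no defect, so $qa^uy$ is clean for every core $y$ of weight less than $d$. By Lemma 4.1, $R_{q,u}$ is a $d$-relation. By (7), its degree is less than $k+\lambda-u\le|z|-\lambda$, so Lemma 3.2 gives $R_{q,u}[z]=0$.

Together with (8) and (9), this shows that $u$ is admissible for $z$. Apply (5) to the schedule $(u_0,0,0)$. ∎

Assume now that defects exist, and call those of least weight *minimal*. All proper factors of a minimal defect are full.

**Lemma 5.3.** *A minimal defect $pa^ty$ has length at most $L$. If its length is $L$, then $R_{a^ip,t}$ vanishes at $y$ for all $i\ge1$. If $t\ge\tau$, both statements also hold with $k+\lambda$ in place of $L$.*

*Proof.* Let $l$ be the length. By (9) and Lemma 4.1,
$$\sum_{i\ge0}R_{a^ip,t}[y]=-\delta(pa^ty)\ne0.$$
Suppose that $t\ge\tau$. By Lemma 4.1, $R_{a^ip,t}$ contains no word $ca^r$ where $c$ is a proper core prefix of $y$. By (7), it therefore vanishes at $y$ whenever $i+l>k+\lambda$. This gives all the statements for $t\ge\tau$, and hence settles Case II.

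In Case I with $t<\tau$, one has $l\le(k-2)+(\lambda+1)<L$.

In Case III, let $j$ be the weight of $y$. By minimality and Lemma 4.1, $R_{a^ip,t}$ is a $j$-relation. By (7) and Lemma 3.2, it vanishes at $y$ whenever $i+l>k+2\lambda$. ∎

Fix a shortest minimal defect $z=pa^ty$, and put
$$l=|z|,\qquad \pi=|p|+|y|,\qquad \alpha=t-\sigma,\qquad \beta=\max\bigl(0,\min(L-l,\ k-1-t)\bigr).$$

**Proposition 5.4.** *Let $z_1=p_1a^{t_1}y_1$ be either $z$ or a deficient word with the following properties: all its proper factors are full, $t_1\ge\max(\rho,0)$, $p_1$ is a core suffix of $y$, and $y_1$ is a core prefix of $p$. Let $u\ge\max(\rho,0)$ satisfy $t_1+u\ge2\sigma+\varepsilon$. Then $u$ is admissible for $z_1$ if*

1. *$y_1a^up_1$ is clean, or*
2. *$u\ge\sigma$ and $u\notin[t,t+\beta)$.*

*Moreover, every $u\ge\sigma$ outside $[t,t+\beta)$ is admissible for $z$.*

*Proof.* It can be assumed that $u<k-1$. By (15), equation (13) applies to $z_1$. The terms with $|q|+u\ge k$ are non-positive. In all other terms, $|q|\le t_1+1$, so $q$ is a suffix of $a^{t_1}y_1$. Under condition 1, these terms are zero by Lemma 4.1.

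Suppose that condition 2 holds and that $y_1a^up_1$ is not clean. This word contains a defect and has weight at most that of $z$. It is therefore itself a minimal defect, and its length is $\pi+u$. Thus $l\le\pi+u\le L$, and condition 2 forces $\pi+u=L$.

By Lemmas 4.1 and 5.3, only the term with $q=y_1$ remains. Applying (9) with $w=y_1$ gives
$$R_{y_1,u}[z_1^\circ]=N(y_1a^uz_1^\circ)-m\le0.$$

For the last statement, only the case $\varepsilon=1$, $u=t=\sigma<k-1$, $l=L$ is left. In (14), the terms with $q=a^ip$ and $i\ge1$ are zero by Lemma 5.3. The term with $q=p$ is the same for $u$ and $u^\circ$, since $u\ge\nu$. The argument above therefore applies provided that the terms of (14) and (13) with $|q|\ge\sigma+2$ are non-positive.

Since $2\sigma+2\ge k+\lambda-1$, this follows from (8) unless $\lambda=0$, $k=2\sigma+3$ and $q=ba^\sigma b'$ with $b,b'\in B$. In that case, $z$ has length $k>\sigma+2$ and hence weight at least $3$, so no defect has weight $2$. By (7), $R_{q,\sigma}$ is a linear combination of letters and $R_{a^iq,\sigma}=0$ for $i\ge1$. By (9) and Lemma 4.1, the coefficient of a letter $b''$ is $N(qa^\sigma b'')-m\le0$. ∎

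## 6 Proof of the theorem

Assume that there is no uncompletable word of length less than $2k^2$. If $\beta=0$, then the schedule $(\sigma,0,0)$ contradicts (5). Hence, $\beta\ge1$, and
$$\omega:=\alpha+\beta\le k-1-\sigma\le m-h\le\tfrac12(m+1).$$
In particular, $\alpha\le\sigma+\varepsilon$.

By Proposition 5.4, the schedule $(\sigma,\alpha,\beta)$ is admissible for $z$. It satisfies $\sigma+l+\beta\le K$ and
$$\sigma+l=2\sigma+\alpha+\pi\ge m+\alpha-\varepsilon.\tag{16}$$
Let $E$, $X$ and $c_j$ refer to this schedule. By (16), $E\le\beta-1+\varepsilon\le\beta$. It remains to remove the term $X$ from (5).

The assumption forces $X>0$, so $\alpha\ge2$ and $E\ge3$. Since $X=n(E-n-1)/2$ for some $1\le n<\alpha$, and $E\le\omega-n-1$, it follows that
$$X\le\frac{(\alpha-1)(m-3)}4,\qquad X\le\frac{(\omega-2)^2}{16}\le\frac{\omega(m-3)}{32}.\tag{17}$$

### 6.1 Shortening the runs

**Lemma 6.1.** *$\omega\ge20$, $g<\alpha/3$ and $g<\omega/24$.*

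*Proof.* Put $\xi=\min(g,\alpha-\varepsilon)$. Suppose first that $ya^{t_1}p$ is not clean for some $t_1\in[\sigma-\xi,\sigma)$. Let $z_1$ be a shortest deficient factor of this word, and put $u_0=2\sigma+\varepsilon-t_1\le t$.

By Proposition 5.4, the schedule $(u_0,t-u_0,\beta)$ is admissible for $z_1$. Here $|z_1|\le t_1+\pi$ and
$$u_0+t_1+\pi+\beta\le K-(\alpha-\varepsilon).$$
This saves $m(\alpha-\varepsilon)$ in (4), while the new value of $X$ is at most $m(\alpha-\varepsilon)/2$. That contradicts the assumption.

Thus the schedule $(\sigma-\xi,\alpha+\xi,\beta)$ is admissible for $z$. Passing to this schedule increases $X$ by at most $\xi(E+\xi-1)/2\le\xi(m-3)/4$, and decreases the rest of (4) by $\xi(m-1)$. The assumption and (5) therefore give
$$X\ge1+\varepsilon h+\xi(3m-1)/4.$$
By (17), this excludes $\xi=\alpha-\varepsilon$. Hence, $\xi=g$, and the bounds on $g$ follow from (17).

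Since $g\ge1-\varepsilon$, one also has $X\ge(m+1)/2\ge\omega$. Thus $(\omega-2)^2\ge16\omega$, which gives $\omega\ge20$. ∎

**Lemma 6.2.** *The number $\gamma=\max(0,\tau-\sigma)$ satisfies $\gamma<\alpha$ and $\gamma<\omega/12$. In particular, $t\ge\tau$.*

*Proof.* In Case II, $\gamma=0$. In Case I, (12) gives $\gamma\le g$. In Case III, it gives
$$\tau\le m-h+2\lambda-2+g,$$
so $\gamma\le\lambda+g$. It is therefore sufficient to bound $\lambda$ in Case III.

From $E\ge3$ and $\beta\le L-\sigma-\pi$, it follows that $\pi\le(m+1)/4$. Since $g<(m+1)/48$, this gives $\tau+\pi<k+\lambda$.

Hence, Lemma 5.3 holds with $k+\lambda$ in place of $L$ for all minimal defects whose two cores have total length $\pi$. These are the only defects used in Proposition 5.4, so $\beta$ may also be defined using $k+\lambda$. This saves $\lambda m$ in (5) without increasing $X$, so $\lambda m<X$. By (17), $\lambda<\alpha/4$ and $\lambda<\omega/32$. ∎

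### 6.2 Double blocks

In the remaining situation, two copies of $z$ can be joined by a run that is shorter than $\sigma$. The resulting block will be used for the first part of the construction.

**Lemma 6.3.** *Put $l_2=2l+\sigma-\alpha+2$ and $l_3=2l+\sigma-\alpha+m$. There exist $D\in\{2,3\}$ and a word $Z=za^uz$ with $\delta(Z)\ge D$ and $|Z|\le l_D$. The schedule $(\sigma+\gamma,\alpha-\gamma,\beta)$ is admissible for $Z$ after $z$.*

*Proof.* Let $u\ge\sigma+\varepsilon-\alpha$, and apply (13) with $w=z$. By (7), only suffixes $q$ of $a^{t-\nu}y$ contribute. For these, $\psi(z/q)=\psi(z^\circ/q)$. This follows from (2) if $|q|\ge|y|$. If $|q|<|y|$, it follows from (11) and Lemma 4.1, because $t\ge\tau$. Since $z^\circ$ is full,
$$N(za^uz)-\bar N(z,u,z)=N(z^\circ a^uz^\circ)-m\le0.$$
By (1), the deficiencies of $za^uz$ for the first $m$ values of $u$ have sum at least $2m-1$. Either one of them is at least $3$, or one of the first two is at least $2$. This gives $Z$.

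Next, let $u$ belong to the stated schedule, let $w$ end with $z$, and let $q$ be a suffix of $a^\infty w$ with $|q|+u<k$. Then $q$ is a suffix of $a^ty$. By (7), every prefix of $Za^\infty$ occurring in $R_{q,u}$ is a prefix of $pa^t$.

Since $u\ge\tau$, Lemma 4.1 shows that no such word occurs if $ya^up$ is clean. Otherwise, $ya^up$ is a minimal defect of length $L$, as in the proof of Proposition 5.4. By Lemma 4.1 and (7), the only possible coefficient is then $R_{y,u}(p)$, and by (9) it equals $-\delta(ya^up)<0$. Admissibility now follows from (8) and (9). ∎

Let $u'_r$ be the elements of this schedule, and put $n=\lceil m/D\rceil$. Give the increase in deficiency from $j$ to $j+1$ the price
$$b_j=\max\Bigl(\frac{l_D+u'_{Dj}}D,\ \frac{l_D+u'_{m-1}}{D+1}\Bigr)\quad\text{for }j<n,\qquad b_j=c_j\quad\text{for }n\le j<m.$$

These prices are non-decreasing. To see this, note that $u'_{m-1}=\sigma+m+\omega-1$. It is sufficient to check that $l_D+u'_{m-1}\le Dc_n$.

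- For $D=2$, this follows from $n\ge\alpha$ and $\beta\ge1$.
- For $D=3$, (16) shows that the difference is at least $\alpha-\beta+3\beta\,\mathbf 1_{n\ge\alpha}$. This is non-negative, because $\alpha>n$ implies $\alpha>\beta$.

Note also that $c_j\ge c_{m-1}/2$ for $j\ge n$, since $n\ge E/2$.

Start with $Z$, whose length is at most $Db_0-\sigma$. Append copies of $Z$ using Lemma 2.2 while the deficiency is less than $n$, and append copies of $z$ after that. As in Proposition 2.3, this gives a word of deficiency $m$ and length at most $\sum_{j<m}b_j-\sigma$.

**Lemma 6.4.** *$\sum_{j<n}b_j\le\sum_{j<n}c_j$.*

*Proof.* By (3),
$$\sum_{j<n}c_j\ge n(l+\sigma+\beta)+\tbinom n2-\alpha\beta,\qquad \sum_{j<n}u'_{Dj}\le n(\sigma+\gamma+\beta)+D\tbinom n2+\alpha.$$
By (16), $l_D+\sigma\ge D(m-1)$. The second entry in the definition of $b_j$ therefore exceeds the first by at most $\omega/3-j$. The positive parts of these numbers have sum at most $\frac12(\omega/3+1/2)^2$. Hence,
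$$\sum_{j<n}(c_j-b_j)\ge n\Bigl(l+\sigma+\beta-\frac{l_D+\sigma+\gamma+\beta}{D}\Bigr)-\Bigl(\frac{\omega^2}4+\frac\omega2+\frac12\Bigl(\frac\omega3+\frac12\Bigr)^2\Bigr).$$

The first term is at least $m(\omega-\gamma-2)/4$ for $D=2$. By (16), it is at least $m(2\omega-\gamma-1)/9$ for $D=3$. Since $\omega\ge20$, $m\ge2\omega-1$ and $\gamma<\omega/12$, both bounds exceed $0.39\,\omega^2$. The subtracted term is less than $0.35\,\omega^2$. ∎

After adding $a^{k-1}$ at both ends, the resulting uncompletable word has length at most $\sum_jc_j-\sigma+2k-2$. This is (4) with $X=0$, which is less than $2k^2$ by (5). The contradiction proves the theorem. ∎

## 7 Perspectives

It is not claimed that the constant $2$ is optimal. If $u$ is an unbordered word of length $k$, then an uncompletable word of the code $A^k\setminus\{u\}$ must contain an occurrence of $u$ in each residue class modulo $k$, so its length is at least $k^2$. The optimal leading constant therefore lies between $1$ and $2$.

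When $m=k$, about $k^2/2$ letters of the constructed word are spent on waiting for a suitable residue in Lemma 2.2. A smaller constant might be obtained by planning several steps at a time.
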